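\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Strong multiplicity one for Lie groups]{On spectral strong multiplicity one \\ for all connected Lie groups}
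\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_1$ and $\Gamma_2$ be uniform lattices in a connected Lie group $G$, not assumed to be semisimple. Suppose the $G$-modules $L^2(\Gamma_1\bs G)$ and $L^2(\Gamma_2\bs G)$ are not isomorphic. We show that, for some $c>0$ and all large $T$, at least $cT$ irreducible representations of height at most $T$ occur in them with different multiplicities. The linear rate is optimal. We also show that uniformity cannot be dropped: there are congruence lattices in $PSL(2,\C)$ and in $SL(3,\R)$ whose spectra differ in the multiplicity of exactly one representation.
\end{abstract}

\maketitle

\section{Introduction}

A newform is determined by almost all of its Hecke eigenvalues. Under the analogy between arithmetic and spectrum, this suggests that the spectrum of a lattice cannot be altered in only a few places. Elstrodt, Grunewald and Mennicke confirmed this for the Laplacian of a compact hyperbolic three-manifold \cite{EGM}, and Bhagwat and Rajan \cite{BR} placed the question in representation theory.

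Let $\Gamma$ be a lattice in a Lie group $G$, and let $R_\Gamma$ be the representation of $G$ on $L^2(\Gamma\bs G)$ by right translations. For $\pi$ in the unitary dual $\widehat G$, put $m(\pi,\Gamma)=\dim\mathrm{Hom}_G(\pi,R_\Gamma)$.

\begin{definition}
Two lattices $\Gamma_1,\Gamma_2$ in $G$ are \emph{representation equivalent} if $R_{\Gamma_1}\cong R_{\Gamma_2}$. Their \emph{exceptional set} is
\[ S=\{\pi\in\widehat G\ :\ m(\pi,\Gamma_1)\neq m(\pi,\Gamma_2)\}. \]
\end{definition}

The theorem of Bhagwat and Rajan \cite[Theorem 1.1]{BR} gives representation equivalence under three hypotheses: $G$ is semisimple, $S$ is finite, and the lattices are uniform. Kelmer \cite{Ke} weakened the second for torsion-free lattices in groups of real rank one. He requires, in all but finitely many principal series, that the sum of $|m(\pi,\Gamma_1)-m(\pi,\Gamma_2)|$ over parameters of size at most $T$ be $o(T)$. Lauret and Miatello \cite{LM} gave refinements for compact semisimple groups. Pujahari and Satpathy \cite{PS} treated finitely many exceptional Laplace eigenvalues on symmetric spaces of nonpositive curvature, flat factors included.

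In this paper we remove the first hypothesis, replace the second by an optimal growth condition, and show that the third cannot be removed.

Fix a basis $X_1,\dots,X_D$ of the Lie algebra $\fg$ of $G$, and put $\Delta=1-\sum X_j^2$. The \emph{height} of $\pi\in\widehat G$ is
\[ \|\pi\|=\inf\{\langle\pi(\Delta)v,v\rangle^{1/2}\ :\ v\ \text{a smooth unit vector}\}. \]
A change of basis alters it by a bounded factor. For a character $\xi$ of $\R^D$, or a unitary spherical principal series with parameter $\xi$, it is comparable to $1+|\xi|$. We count the exceptional representations, each of them once:
\[ N(T)=\#\{\pi\in S\ :\ \|\pi\|\le T\}. \]

\begin{theorem}\label{main}
Let $\Gamma_1$ and $\Gamma_2$ be uniform lattices in any connected Lie group $G$. If
\[ \liminf_{T\to\infty}\ N(T)/T=0, \]
and in particular if $S$ is finite, then $\Gamma_1$ and $\Gamma_2$ are representation equivalent. When $\fg$ is reductive of absolute rank $r\geq1$, it suffices that $\liminf N(T)/T^r=0$.
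\end{theorem}

The argument of \cite{BR} rests on the local integrability of characters, which already fails for the Heisenberg group. Our proof uses no regularity property of characters. We apply the trace formula to a function $\mathcal Df$, where $\mathcal D$ is a bi-invariant differential operator of high order that almost annihilates the exceptional representations of height at most $T$. The geometric side stays large if $\mathcal D$ is non-characteristic for a conjugacy class. To find such operators we exploit the rational structure that a lattice induces on the nilradical.

\begin{remark}
The hypothesis $o(T)$ cannot be relaxed to $N(T)\le\epsilon T$, for any $\epsilon=\epsilon(G)>0$. Let $G=\R^n\times\R^n\times\R$ be the Heisenberg group, with
\[ (x,y,s)(x',y',s')=(x+x',\,y+y',\,s+s'+x\cdot y'), \]
and let $\Gamma(l)=\Z^n\times\Z^n\times l^{-1}\Z$. The exceptional set of $\Gamma(l)$ and $\Gamma(2l)$ consists of the Schr\"odinger representations with central character $e^{2\pi ijs}$, where $j$ is an odd multiple of $l$. Their heights are at least $2\pi|j|$, so $N(T)\le T/l$.
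\end{remark}

\begin{corollary}\label{lc}
Two uniform lattices in a connected locally compact group are representation equivalent as soon as their exceptional set is finite.
\end{corollary}

Connectedness matters. If $s\in O(2)$ is a reflection, the subgroups of $O(2)\times\{\pm1\}$ generated by $(s,1)$ and by $(s,-1)$ have a finite non-empty exceptional set. The next result says that the group of components is the only source of such examples.

\begin{theorem}\label{comp}
Let $\Gamma_1$ and $\Gamma_2$ be uniform lattices in a Lie group $G$ with finitely many components. If $\liminf N(T)/T=0$, then every $\pi\in S$ is trivial on the identity component $G^0$.
\end{theorem}

We turn to non-uniform lattices. For these the principle is false, even when the continuous spectra agree.

\begin{theorem}\label{nonuniform}
Let $G=PSL(n,\C)$ with $n$ a prime, or $G=SL(n,\R)$ with $n$ an odd prime. Let $\pi_0\in\widehat G$ be unitarily induced from the trivial character of a Borel subgroup. There exist torsion-free congruence subgroups $\Gamma_1,\Gamma_2$ of the same index in $SL(n,\Z[i])$, respectively $SL(n,\Z)$, and an integer $d\ge1$, such that
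\[ L^2(\Gamma_1\bs G)\ \cong\ L^2(\Gamma_2\bs G)\oplus\pi_0^{\oplus d}. \]
For $n=2$ one can take $d=6$.
\end{theorem}

For $PSL(2,\C)$ the representation $\pi_0$ corresponds to the Laplace eigenvalue $1$. Hence:

\begin{corollary}
There are two hyperbolic three-manifolds of the same finite volume on which every $L^2$-eigenvalue of the Laplacian other than $1$ has the same multiplicity, while the multiplicities of $1$ differ.
\end{corollary}

\begin{remark}
The lattices of Theorem \ref{nonuniform} belong to different components of one adelic quotient. That such components are distinguished by automorphically induced representations goes back to Labesse and Langlands \cite{LL}, and was developed for compact orbifolds by Bartel and Page \cite{BP}. We arrange that the contributions of \emph{all} Hecke characters cancel. The few characters whose induction is not cuspidal then leave a finite discrepancy.
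\end{remark}

\begin{remark}\label{conflict}
The preprint \cite{BM} states a strong multiplicity one theorem for non-uniform lattices in rank one. For torsion-free lattices, its extra hypothesis is that they have a common set of representatives for their cusps. Our examples with $n=2$ have this property (see the end of Section \ref{secnon}), so they contradict that statement. The argument in \cite[\S4.1]{BM} takes the two scattering matrices to be equal, which does not follow from the hypothesis on cusps. We do not decide the case of non-uniform lattices in $PSL(2,\R)$.
\end{remark}

\section{Preliminaries}

In this section and the next, $G$ has finitely many components and all lattices are uniform. In particular $G$ is unimodular. Elements of the enveloping algebra $U(\fg)$ are regarded as left invariant differential operators.

\subsection{Representations of Lie groups}
The representation $R_\Gamma$ is a direct sum of irreducible ones, and $R_\Gamma(f)$ is of trace class for $f\in C_c^\infty(G)$. For $\pi$ occurring in $R_\Gamma$ we write $\chi_\pi(f)=\tr\pi(f)$. We need the following form of the linear independence of characters.

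\begin{proposition}[{\cite[Lemma 16.1.1]{JL}}]\label{indep}
Let $R_1,R_2$ be unitary representations of $G$. If $R_1(f)$ and $R_2(f)$ are of trace class with equal traces for all $f\in C_c^\infty(G)$, then $R_1\cong R_2$.
\end{proposition}

\begin{lemma}\label{est}
Let $\Gamma$ be a uniform lattice in $G$.
\begin{enumerate}[(i)]
\item For a compact set $B\subset G$ there is a constant $C$ such that, for all integers $M\ge0$ and all smooth $f$ supported in $B$,
\[ \sum_\pi m(\pi,\Gamma)\,\|\pi\|^{2M}\,|\chi_\pi(f)|\le C\,\|\Delta^{M+D}f\|_\infty. \]
\item Let $z\in U(\fg)$ be $\Ad(G)$-invariant of order $d$. For $\pi$ occurring in $R_\Gamma$ there is a scalar $\lambda_z(\pi)$ with $\chi_\pi(zf)=\lambda_z(\pi)\chi_\pi(f)$ for all $f$, and $|\lambda_z(\pi)|\le C_z\|\pi\|^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\Delta$ is elliptic and self-adjoint on the compact manifold $\Gamma\bs G$, so $\Delta^{-D}$ is of trace class. It commutes with the projection onto an irreducible summand $\pi$, and its least eigenvalue there is $\|\pi\|^2$. From $\pi(f)=\pi(\Delta^{M+D}f)\,\pi(\Delta)^{-M-D}$ we get
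\[ |\chi_\pi(f)|\le\|\Delta^{M+D}f\|_{L^1}\ \|\pi\|^{-2M}\ \tr\pi(\Delta)^{-D}. \]
Summation gives (i). For (ii), we have $\pi(zf)=\pi(f)\pi(z^t)$, where $z^t$ is the transpose of $z$. By Schur's lemma $z^t$ acts on smooth vectors by a scalar. To bound it, apply the elliptic estimate $\|z^tv\|\le C_z\|\Delta^{d/2}v\|$ to a lowest eigenfunction $v$ in $\pi$.
\end{proof}

\subsection{Some results on algebraic groups and lattices}
Zariski closures are taken in $GL(V)$ for a real vector space $V$, so they are groups of real points. A lattice in $V$ defines a $\Q$-structure. We use the following facts.

\begin{enumerate}[({A}1)]
\item Let $H$ be the Zariski closure of the image of a Lie group $Z$ with finitely many components. Then $[\fh,\fh]$ lies in the image of the Lie algebra of $Z$ (Chevalley, \cite[7.9]{Bo}).
\item Let $H$ be a reductive $\Q$-group with no non-trivial rational unipotent element, whose identity component has no non-trivial $\Q$-character. Then $H/H_\Z$ is compact \cite{BH}.
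\item A reductive group $H\subset GL(V)$ is stable under transposition for some inner product on $V$ \cite{Mo1}. If $v\ne0$ and $Hv$ is closed, then the complex orbit of $v$ is Zariski closed \cite{Bi}. Since invariants separate closed orbits, some real homogeneous $H$-invariant polynomial of positive degree is then non-zero at $v$.
\item Suppose a connected Lie group has no non-trivial compact connected normal subgroup. Then its nilradical $\mathcal N$ is simply connected, and every lattice meets $\mathcal N$ in a lattice (\cite[Lemma 3.9]{Mo2}; see also \cite{Ge}). It therefore meets the centre of $\mathcal N$ in a lattice \cite[Chapter II]{Ra}.
\end{enumerate}

\subsection{Selberg trace formula for compact quotient}
Let $C_\gamma$ be the $G$-conjugacy class of $\gamma\in\Gamma$, and write $G=\Omega\Gamma$ with $\Omega$ compact. Then $C_\gamma$ consists of the $\Omega$-conjugates of the $\Gamma$-class of $\gamma$. So the classes $C_\gamma$ are closed and form a locally finite family, as in \cite{BR}. They are therefore embedded analytic submanifolds. Translated to the identity, the tangent space of $C_\gamma$ at $\gamma$ is $(1-\Ad\gamma)\fg$, and the conormal space is
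\[ W_\gamma=\big((1-\Ad\gamma)\fg\big)^\perp\subset\fg^*. \]

The centralizer of $\gamma$ in $\Gamma$ is cocompact in its centralizer in $G$. Hence $C_\gamma$ carries a conjugation invariant measure $O_\gamma$, unique up to a scalar, with smooth positive density. The trace formula \cite[Chapter 9]{DE} expresses $\tr R_\Gamma(f)$ as a linear combination of the $O_\gamma(f)$. Put $t_\pi=m(\pi,\Gamma_1)-m(\pi,\Gamma_2)$. Subtracting the formulas for the two lattices gives
\begin{equation}\label{tf}
\nu(f):=\sum_{\pi\in S}t_\pi\,\chi_\pi(f)=\sum_{C_\gamma}c_\gamma\,O_\gamma(f).
\end{equation}
The last sum is over the distinct classes meeting $\Gamma_1\cup\Gamma_2$, and $c_\gamma\in\R$.

\section{Proof of Theorems \ref{main} and \ref{comp}}

\subsection{A lower bound for the exceptional set}
By an \emph{invariant} we mean a real homogeneous $G$-invariant polynomial of positive degree on $\fg^*$. The following proposition is in the spirit of the classical gap theorems for Fourier series. Its proof combines Siegel's use of the box principle with the cut-off functions of Ehrenpreis.

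\begin{proposition}\label{gap}
Suppose that $c_\gamma\neq0$, and that there are invariants $q_1,\dots,q_r$, $r\ge1$, whose restrictions to $W_\gamma$ are algebraically independent. Then $\liminf N(T)/T^r>0$.
\end{proposition}

\begin{proof}
After passing to powers, the $q_i$ have a common degree $d$. Let $z_i\in U(\fg)$ be the symmetrization of $q_i$. The $z_i$ are $\Ad(G)$-invariant, so they commute. Write $q=(q_i)$ and $\lambda(\pi)=(\lambda_{z_i}(\pi))\in\C^r$. By Lemma \ref{est}(ii) we can scale the $q_i$ so that $|\lambda_{z_i}(\pi)|\le\|\pi\|^d$ for $\pi\in S$.

Choose an analytic coordinate ball $B$ centred at $\gamma$, in which $C_\gamma$ is a linear subspace, and which meets no other class in \eqref{tf}. We take it so small that the coefficients of the $X_j$ are holomorphic and bounded on a bounded complex neighbourhood $B_\C$ of $\overline B$.

Let $0<\delta<1/(dr)$ and an integer $b\geq 1$ be parameters, to be fixed at the end. Let $T$ be large and put $k=\lfloor\delta T\rfloor\ge\delta T/2$. The letter $C$ denotes constants $\geq1$, not always the same, that are independent of $\delta$, $b$ and $T$. It suffices to derive a contradiction from
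\begin{equation}\label{few}
(2b+6)\,N(T)\le k^r.
\end{equation}

\emph{Step 1: the operator.} Consider polynomials in $r$ variables, of degree less than $k$ in each, with coefficients in $\{0,1,\dots,2^k\}$. There are more than $2^{k\cdot k^r}$ of them. Evaluate them at the $N(T)$ points $T^{-d}\lambda(\pi)$, for $\pi\in S$ with $\|\pi\|\le T$. These points lie in the unit polydisc, so the values have modulus at most $k^r2^k\le2^{2k}$. Cut $[-2^{2k},2^{2k}]^{2N(T)}$ into cubes of side $2^{-bk-1}$. There are at most $2^{k(2b+6)N(T)}$ cubes, so by \eqref{few} two polynomials fall in the same one. Their difference $P$ is non-zero, has integer coefficients of modulus at most $2^k$, and satisfies
\begin{equation}\label{small}
|P(T^{-d}\lambda(\pi))|\le2^{-bk}\qquad(\pi\in S,\ \|\pi\|\le T).
\end{equation}
Let $m\le rk$ be the total degree of $P$ and $P_m$ its top homogeneous part. Put $\mathcal D=P(T^{-d}z_1,\dots,T^{-d}z_r)$.

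\emph{Step 2: the test function.} By algebraic independence, the image under $q$ of the unit ball of $W_\gamma$ contains a cube in $\R^r$. Lagrange interpolation at equally spaced points bounds the coefficients of $P_m$ by $C^k$ times its maximum modulus on this cube. One coefficient is a non-zero integer. Hence there is $\xi\in W_\gamma$ with $|\xi|\le1$ and $|P_m(q(\xi))|\ge C^{-k}$.

Let $\rho$ be the linear function of the coordinates whose differential at $\gamma$ is $\xi$. It vanishes on $C_\gamma\cap B$. Let $\nabla\rho(x)\in\fg^*$ be the functional $X\mapsto X\rho(x)$, and put
\[ p(x)=P_m\big(q(\nabla\rho(x))\big). \]
This function is real on $B$, holomorphic and bounded by $C^k$ on $B_\C$, and $|p(\gamma)|\ge C^{-k}$. By Cauchy's estimate for its gradient, $|p|\ge|p(\gamma)|/2$ on a ball of radius $C^{-k}$ about $\gamma$.

Put $\ell=2drk+2D$. By \cite[Theorem 1.4.2]{Ho} there is $\psi\in C_c^\infty(B)$ with $0\le\psi\le1$, equal to $1$ on $\frac12B$, such that $|\partial^\alpha\psi|\le(C\ell)^{|\alpha|}$ for $|\alpha|\le\ell$. The lower bound for $p$ gives
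\begin{equation}\label{mass}
O_\gamma(p^2\psi)\ge C^{-k}.
\end{equation}
Set $f=\rho^{dm}\,p\,\psi$. Cauchy's estimates and the Leibniz rule give $|\partial^\alpha f|\le C^k(C\ell)^{|\alpha|}$ for $|\alpha|\le\ell$. It follows that
\begin{equation}\label{der}
\|\Delta^Df\|_\infty\le C^k,\qquad\|\Delta^{drk+D}f\|_\infty\le C^kk^{2drk}.
\end{equation}
The first bound is immediate. For the second, expand the operator into at most $C^\ell$ products $a_1\partial_{i_1}\cdots a_s\partial_{i_s}$, where $s\le\ell$ and the $a_j$ are coefficients of the vector fields. There are at most $s!/(s_0!\cdots s_s!)$ ways for $s_0$ derivatives to fall on $f$ and $s_j$ on $a_j$ for each $j\geq1$. Each of them contributes at most $C^{k+\ell}\ell^{s_0}s_1!\cdots s_s!$. As $\ell^{s_0}/s_0!\le e^\ell$ and there are at most $4^\ell$ tuples $(s_j)$, the total is at most $C^{k+\ell}\ell!\le C^kk^{2drk}$.

\emph{Step 3: the geometric side.} The operator $\mathcal D$ has order $dm$ and principal symbol $T^{-dm}P_m(q)$. At a zero of $\rho$, a term of $\mathcal Df$ survives only if each of the $dm$ factors $\rho$ is differentiated. Thus
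\[ \mathcal Df=(dm)!\,T^{-dm}\,p^2\psi\qquad\text{on }C_\gamma. \]
The sequence $j!\,T^{-j}$ is non-increasing for $j\le T$, and $dm\le drk\le T$. So $(dm)!\,T^{-dm}\ge(drk)!\,T^{-drk}\geq(\delta/2e)^{drk}$. With \eqref{mass} this gives
\begin{equation}\label{lower}
|\nu(\mathcal Df)|=|c_\gamma|\,O_\gamma(\mathcal Df)\ge(\delta^{dr}/C_1)^k.
\end{equation}

\emph{Step 4: the spectral side.} We have
\[ \nu(\mathcal Df)=\sum_{\pi\in S}t_\pi\,P(T^{-d}\lambda(\pi))\,\chi_\pi(f), \]
and $|t_\pi|\le m(\pi,\Gamma_1)+m(\pi,\Gamma_2)$. For $\|\pi\|\le T$ use \eqref{small} and Lemma \ref{est}(i) with $M=0$. For $\|\pi\|>T$ use
\[ |P(T^{-d}\lambda(\pi))|\le k^r2^k\,(\|\pi\|/T)^{2drk} \]
and Lemma \ref{est}(i) with $M=drk$. By \eqref{der} we obtain
\begin{equation}\label{upper}
|\nu(\mathcal Df)|\le(2^{-b}C_2)^k+(\delta^{2dr}C_2)^k.
\end{equation}
The constants $C_1,C_2$ do not depend on $\delta$, $b$ or $T$. Fix $\delta$, and then $b$, so that $\delta^{2dr}C_2$ and $2^{-b}C_2$ are both at most $\delta^{dr}/3C_1$. Then \eqref{lower} contradicts \eqref{upper}.
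\end{proof}

\subsection{Some preliminary lemmas}
We now look for invariants that do not vanish on $W_\gamma$. Throughout, $\gamma$ is an element of a uniform lattice $\Gamma$.

\begin{lemma}\label{red}
If $\fg\neq0$ is semisimple, some invariant is non-zero on $W_\gamma$. If $G$ is connected and $\fg$ is reductive of rank $r$, there are $r$ invariants which are algebraically independent on $W_\gamma$.
\end{lemma}

\begin{proof}
In both cases the Jordan decomposition reads $\Ad\gamma=s\,e^{\mathrm{ad}X}$, with $X\in[\fg,\fg]$ nilpotent and $sX=X$. The Jacobson--Morozov theorem gives $Y$ with $[Y,X]=X$. After projecting $Y$ onto the fixed space of $s$, we have $sY=Y$. Put $\sigma=\gamma\exp(-X)$. Then
\[ \exp(tY)\,\gamma\,\exp(-tY)=\sigma\exp(e^tX)\to\sigma\qquad(t\to-\infty). \]
As $C_\gamma$ is closed, $\gamma$ is conjugate to $\sigma$, so $\Ad\gamma$ is semisimple.

A non-degenerate invariant quadratic form on $\fg$ identifies $W_\gamma$ with the fixed space $\fg^\gamma$, and stays non-degenerate there. A semisimple automorphism of a non-zero semisimple Lie algebra has a non-zero fixed vector \cite{BoM}. So the Killing form proves the first assertion. In the second case $\Ad\gamma$ lies in a maximal torus of the adjoint group of $\fg_\C$, so $\fg^\gamma_\C$ contains a Cartan subalgebra. Chevalley's restriction theorem supplies the $r$ invariants.
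\end{proof}

Let $A$ be a closed connected normal subgroup of $G$, with Lie algebra $\fa$, such that the image of $\Gamma$ in $G/A$ is discrete. This image is then a uniform lattice. The group
\[ Z_\gamma=\{g\in G\ :\ g\gamma g^{-1}\in A\gamma\} \]
is the inverse image of a centralizer in $G/A$. It acts on $A\gamma$ by conjugation. The orbit of $\gamma$ is the closed set $C_\gamma\cap A\gamma$, and its tangent space at $\gamma$ is $\fa\cap(1-\Ad\gamma)\fg$.

\begin{lemma}\label{inv}
If $\fa\subset(1-\Ad\gamma)\fg$, then $O_\gamma$ is invariant under left translation by $A$.
\end{lemma}

\begin{proof}
The $Z_\gamma$-orbit of $\gamma$ is open and closed in $A\gamma$, so $A\gamma\subset C_\gamma$. Since $G$ and $G/A$ are unimodular, the Haar measure of $A$ is bi-invariant and preserved by $G$-conjugation. Hence $Z_\gamma$ preserves the corresponding measure on $A\gamma$. The space $G/Z_\gamma$ is the conjugacy class of a lattice element of $G/A$, so it is closed in $G/A$ and has an invariant measure. Now
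\[ f\mapsto\int_{G/Z_\gamma}\int_Af(a\,g\gamma g^{-1})\,da\,dg \]
is a conjugation invariant measure on $C_\gamma$, hence a multiple of $O_\gamma$. It is visibly $A$-invariant.
\end{proof}

The next lemma is a form of the Borel density theorem.

\begin{lemma}\label{dens}
Let a Lie group $Z$ act linearly on $V$, and suppose that a cocompact subgroup $\Sigma$ preserves a lattice in $V$. Let $H\supset H'$ be the Zariski closures of the images of $Z$ and $\Sigma$.
\begin{enumerate}[(i)]
\item The quotient $H/H'$ is compact. The groups $H$ and $H'$ have the same unipotent radical, and it is defined over $\Q$.
\item Suppose $H$ is reductive and $\fh'_\Q$ contains no copy of $\mathfrak{sl}_2(\Q)$. Then $H'$ has no non-trivial rational unipotent element, and the $H$-orbits of rational vectors in $V$ and in $V^*$ are closed.
\end{enumerate}
\end{lemma}

\begin{proof}
The integral points of $H'$ are Zariski dense, so $H'$ is defined over $\Q$. By \cite[5.1]{Bo} it is the stabilizer of a rational line $\R w$ in some $\Q$-representation of $GL(V)$. The group $\Sigma$ preserves a lattice in that representation, so it acts on $w$ by $\pm1$. Therefore $Zw$ is bounded. It follows that $Z$, and hence $H$, preserves an inner product on the span of $Zw$. The kernel $H_1$ of this action of $H$ lies in $H'$. It is cocompact in $H$ and contains every unipotent element of $H$. Thus the unipotent radicals of $H$ and $H'$ both equal that of $H_1$. This proves (i).

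In (ii), $H'$ is reductive by (i), and the Jacobson--Morozov theorem over $\Q$ excludes rational unipotent elements. The density of integral points excludes $\Q$-characters of the identity component. By (A2) and (i), $H=\Omega' H'_\Z$ with $\Omega'$ compact. The $H'_\Z$-orbit of a rational vector lies in a lattice, so its $H$-orbit is closed.
\end{proof}

\begin{proposition}\label{dich}
Suppose $\dim G>0$. There is a closed connected normal subgroup $A\ne\{e\}$ such that $\Gamma_1$ and $\Gamma_2$ have discrete images in $G/A$, and such that for each $\gamma\in\Gamma_1\cup\Gamma_2$ one of the following holds:
\begin{enumerate}[(a)]
\item some invariant is non-zero on $W_\gamma$;
\item $\fa\subset(1-\Ad\gamma)\fg$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\fg$ is semisimple, take $A=G^0$ and use Lemma \ref{red}.

Next suppose $G^0$ has a non-trivial compact connected normal subgroup. Let $A$ be the largest one. It is normal in $G$, and the images of the lattices are discrete. The group $G^0$ acts on $A$ by inner automorphisms, so $G$ preserves a positive definite quadratic form on $\fa^*$. Its pull-back to $\fg^*$ is an invariant, which vanishes on $W_\gamma$ only if (b) holds.

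In the remaining case the nilradical of $G^0$ is non-trivial and (A4) applies. The centre of the nilradical is a vector group $V\neq0$, in which each $\Gamma_i\cap V$ is a lattice. Consider the Zariski closure of the image of $G$ in $GL(V)$, and let $A\subset V$ be the fixed space of its unipotent radical. It is non-zero and normal in $G$. By Lemma \ref{dens}(i), each $\Gamma_i\cap A$ is a lattice in $A$. Hence $\Gamma_iA$ is closed and the image of $\Gamma_i$ in $G/A$ is discrete.

Fix $\Gamma=\Gamma_i$ and $\gamma\in\Gamma$. Identify $A$ with $\fa$, with the $\Q$-structure given by $\Lambda=\Gamma\cap A$.

\emph{Step 1: invariants at rational points.} Let $L\supset L'$ be the Zariski closures of the images of $G$ and $\Gamma$ in $GL(\fa)$. By construction $L$ is reductive. Suppose $\mathfrak l'_\Q$ contained a copy of $\mathfrak{sl}_2(\Q)$. Its standard semisimple element $Y$ would have a negative eigenvalue on some non-zero $v\in\Lambda$. By (A1), $Y$ comes from $\fg$, so the $G$-orbit of $v$ would accumulate at $0$. This is impossible, since $G=\Omega\Gamma$ with $\Omega$ compact.

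So Lemma \ref{dens}(ii) applies. By (A3), for each non-zero rational $\xi\in\fa^*$ there is a real homogeneous $G$-invariant polynomial $q$ on $\fa^*$, of positive degree, with $q(\xi)\neq0$.

\emph{Step 2: an affine action.} The image of $\Gamma\cap Z_\gamma$ is cocompact in the centralizer $Z_\gamma/A$, and $\Lambda$ is cocompact in $A$. So $\Gamma\cap Z_\gamma$ is cocompact in $Z_\gamma$, and $\Sigma=\Gamma\cap Z$ is cocompact in the identity component $Z$ of $Z_\gamma$.

Identify $A\gamma$ with $\fa$, so that $\gamma$ corresponds to $0$. Conjugation by $Z$ becomes an affine action with linear part $\Ad$, and $\Sigma$ preserves $\Lambda$. Regard affine maps as linear maps of $\fa\oplus\R$, with the lattice $\Lambda\oplus\Z$, and let $H\supset H'$ be as in Lemma \ref{dens}. The linear part of their common unipotent radical is a unipotent $\Q$-subgroup of $L'$, so it is trivial by Step 1. The unipotent radical is therefore the group of translations by a rational subspace $\fb\subset\fa$.

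\emph{Step 3: the case $\fb=\fa$.} Let $\mathfrak z$ be the Lie algebra of $Z$ and $\fa'=[\mathfrak z,\fa]$. The infinitesimal translations by $\fa'$ lie in $[\fh,\fh]$. By (A1), the image of $Z$ contains all translations by $\fa'$. On $\fa/\fa'$ the connected group $Z$ acts by translations, and these form a subspace. This subspace is Zariski closed, and $H$ contains all translations, so it is the whole of $\fa/\fa'$. Thus $Z$ is transitive on $\fa$, and (b) holds.

\emph{Step 4: the case $\fb\neq\fa$.} Put $U=\fa/\fb$. Let $J\supset J'$ be the Zariski closures of the images of $Z$ and $\Sigma$ in the affine group of $U$. They are reductive. A copy of $\mathfrak{sl}_2(\Q)$ in $\mathfrak j'_\Q$ would lift to $\fh'_\Q$ by Levi's theorem, and its linear part would be a copy in $\mathfrak l'_\Q$. So there is none, and the orbit $\mathcal Y=J\cdot0$ is closed in $U$ by Lemma \ref{dens}(ii).

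We claim that the union of the conormal spaces of $\mathcal Y$ has an interior point in $U^*$. By complete reducibility $J$ fixes a point of $U$, which we take as the origin for the moment. By (A3), choose an inner product for which $J$ is stable under transposition, and use it to identify $U^*$ with $U$. Let $y\in\mathcal Y$ have minimal norm, so that $y$ lies in the normal space $\mathcal Y_y^\perp=(\mathfrak jy)^\perp$. The map
\[ J\times\mathcal Y_y^\perp\to U,\qquad(h,v)\mapsto hv, \]
is a submersion at $(1,y)$. Moreover $h\mathcal Y_y^\perp$ is the normal space at $(h^t)^{-1}y\in\mathcal Y$. This proves the claim.

Since $U^*=\fb^\perp$ is a non-zero rational subspace of $\fa^*$, some non-zero rational $\xi$ is conormal to $\mathcal Y$. Take $q$ from Step 1 with $q(\xi)\ne0$. The restriction of $q$ to $U^*$ is invariant under $Z$, hence under the linear part of $J$. So $q(\xi')\neq0$ for some $\xi'$ which is conormal to $\mathcal Y$ at the image of $\gamma$. This $\xi'$ annihilates the tangent space $\fa\cap(1-\Ad\gamma)\fg$ of the $Z$-orbit, so it extends to an element of $W_\gamma$. The pull-back of $q$ to $\fg^*$ gives (a).
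\end{proof}

\subsection{Proof of Theorem \ref{comp}}
We use induction on $\dim G$, the case of dimension zero being empty. Take $A$ as in Proposition \ref{dich}. If $c_\gamma\ne0$, then (a) is excluded by Proposition \ref{gap} with $r=1$, so (b) holds. By Lemma \ref{inv} and \eqref{tf}, $\nu$ is invariant under left translation by $A$. In other words,
\[ \tr\big(R_{\Gamma_1}(a)R_{\Gamma_1}(f)\big)-\tr\big(R_{\Gamma_2}(a)R_{\Gamma_2}(f)\big)=\nu(f)\qquad(a\in A). \]
By the mean ergodic theorem of Alaoglu and Birkhoff, the projection of $R_{\Gamma_1}\oplus R_{\Gamma_2}$ onto its $A$-fixed vectors is a strong limit of convex combinations of elements of $A$. So $\nu(f)$ equals the difference of the traces of $f$ on the $A$-fixed subspaces. The traces on their orthogonal complements are therefore equal, and the complements are isomorphic by Proposition \ref{indep}.

As $A$ is normal, these complements consist of the irreducible summands that are non-trivial on $A$. Hence every $\pi\in S$ factors through $G/A$, and $S$ is the exceptional set of the images of $\Gamma_1$ and $\Gamma_2$ in $G/A$. If the basis of $\fg$ is chosen to extend a basis of $\fa$, heights are unchanged on passing to $G/A$. The induction hypothesis completes the proof. \qed

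\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{comp}, only the trivial representation can be exceptional. It has multiplicity one for both lattices, so $S$ is empty. For the last assertion, suppose $S\neq\emptyset$. Then some $c_\gamma$ is non-zero by Proposition \ref{indep}. Lemma \ref{red} and Proposition \ref{gap} give $\liminf N(T)/T^r>0$. \qed

\begin{proof}[Proof of Corollary \ref{lc}]
Let $\pi$ be irreducible and $v$ a unit vector. By the Gleason--Yamabe theorem there is a compact normal subgroup $K$ such that $G/K$ is a Lie group and $\|\pi(k)v-v\|<1$ for $k\in K$. The average of $v$ over $K$ is non-zero, so $\pi$ is trivial on $K$. Theorem \ref{main}, applied to the images of the lattices in $G/K$, shows that $\pi\notin S$.
\end{proof}

\section{Proof of Theorem \ref{nonuniform}}\label{secnon}

\subsection{The lattices}
Let $F=\Q(i)$ in the complex case and $F=\Q$ in the real case, with ring of integers $\OO$ and adele ring $\A$. In both cases $G=PGL(n,F_\infty)$, and every element of $F_\infty^\times$ is an $n$-th power.

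If $n$ is odd, let $p\equiv1\pmod n$ be a prime. If $n=2$, let $p=7$. In either case $p>n+1$. Let $\fp$ be a prime of $F$ above $p$, with residue field $\kappa$; for $n=2$ it has $49$ elements. Then $n$ divides $|\kappa^\times|$, and
\begin{equation}\label{powers}
\OO^\times\ \text{and}\ \{j^{n(n-1)/2}:j\in\mathbb F_p^\times\}\ \text{consist of $n$-th powers in }\kappa^\times.
\end{equation}
Let $\eta$ be any character of $\kappa^\times$ of order $n$. Since $F^\times F_\infty^\times\bs\A^\times=\widehat\OO^\times/\OO^\times$, it defines a Hecke character, trivial at infinity and ramified only at $\fp$. The associated cyclic extension $E/F$ of degree $n$ is totally ramified at $\fp$, and does not depend on the choice of $\eta$.

Choose a prime $\fq\nmid p$ of $F$ that splits completely in the number field obtained from $E$ by adjoining all $p$-th roots of all its units. Let $\kappa'$ be its residue field and $e=|\kappa'^\times|$. Then $p\mid e$, and
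\begin{equation}\label{units}
\text{every unit of $E$ is a $p$-th power in }(\OO_E/\fq\OO_E)^\times=(\kappa'^\times)^n.
\end{equation}

Let $u\in SL(n,\kappa)$ be the exponential of a nilpotent Jordan block of size $n$. It has order $p$. Let $a$ generate $\kappa'^\times$, and put $t=\diag(a,a^{-1},1,\dots,1)$. Write $d_x=\diag(x,1,\dots,1)$. For $x\in\kappa^\times$ define
\[ \Gamma_{[x]}=\{\gamma\in SL(n,\OO)\ :\ (\gamma\bmod\fp,\ \gamma\bmod\fq)\in\langle(d_xud_x^{-1},t)\rangle\}. \]
Each of these groups contains the principal congruence subgroup of level $\fp\fq$ with index $e$. It lies in a pro-$p$ subgroup of $SL(n,\OO_\fp)$, and $GL(n,F)$ has no element of order $p$ because $[F(\zeta_p):F]=p-1>n$. So $\Gamma_{[x]}$ is torsion-free and embeds in $G$.

Let $K\subset GL(n,\widehat\OO)$ be the inverse image of $\langle(u,t)\rangle$, and let
\[ X=GL(n,F)F_\infty^\times\bs GL(n,\A)/K. \]
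By strong approximation, the $G$-orbits $X_c$ in $X$ are the fibres of the determinant map to $\mathcal C=(\kappa^\times\times\kappa'^\times)/\OO^\times$. For $c=(x,y)$, a lift of $(d_x,d_y)$ to $GL(n,\widehat\OO)$ lies in $X_c$ and gives $X_c\cong\Gamma_{[x]}\bs G$. Here we use that $1$ is the only unit of $\OO$ congruent to $1$ modulo $\fp$.

The scalar matrices in $GL(n,\widehat\OO)$ and the diagonal matrices in $GL(n,\OO_\fq)$ generate a group $K^+$ that normalizes $K$. Its determinants fill the kernel of $\eta$ on $\mathcal C$. Right translation by $K^+$ shows that the $G$-space $X_c$ depends only on $\eta(c)$.

\subsection{Automorphic induction}
For $\pi\in\widehat G$ put
\[ I(\pi)=\sum_{c=(x,y)\in\mathcal C}\eta(x)\,m(\pi,\Gamma_{[x]}). \]
This is the trace of multiplication by $\eta\circ\det$ on the finite dimensional space
\[ \mathrm{Hom}_G(\pi,L^2(X))=\bigoplus_{\Pi_\infty\cong\pi}\Pi_f^K. \]
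Here $\Pi$ runs through the discrete spectrum of $GL(n,\A)$. As $n$ is prime, it consists of characters and cuspidal representations \cite{MW}, with multiplicity one \cite{Sh}. Only those $\Pi$ with $\Pi\cong\Pi\otimes\eta$ contribute to the trace, and they are cuspidal.

We recall their classification (\cite[Chapter 3]{AC}, \cite{He1}, \cite{He2}). For a unitary Hecke character $\theta$ of $E$, let $\Pi(\theta)$ be the representation of $GL(n,\A)$ whose component at each place $v$ is the irreducible generic representation with Langlands parameter $\bigoplus_{w|v}\mathrm{Ind}_{E_w}^{F_v}\theta_w$. The map $\theta\mapsto\Pi(\theta)$ is $n$-to-one from the characters that are not Galois invariant onto the unitary cuspidal $\Pi$ with $\Pi\cong\Pi\otimes\eta$. A Galois invariant $\theta$ has the form $\chi\circ N_{E/F}$, and then $\Pi(\theta)$ is the principal series induced from $(\chi,\chi\eta,\dots,\chi\eta^{n-1})$.

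Since the different of $F$ is principal, there is a character of $F\bs\A$ with conductor $\OO_v$ at every finite place. Realize each $\Pi(\theta)_v$ in the corresponding Whittaker model. By the uniqueness of that model, multiplication by $\eta_v\circ\det$ is an operator $M_v$ on it, whether or not $\Pi(\theta)$ is cuspidal. It is the identity for $v=\infty$ and $v=\fq$. For finite $v\neq\fp$ it fixes the spherical vector, if there is one, because this vector is non-zero at the identity \cite{Shi}. Put
\[ \tau(\theta)=\tr\big(\textstyle\bigotimes_vM_v\ \big|\ \Pi(\theta)_f^K\big). \]
For cuspidal $\Pi(\theta)$, the Whittaker coefficient carries multiplication by $\eta\circ\det$ to $\bigotimes M_v$. So $\tau(\theta)$ is the contribution of $\Pi(\theta)$ to the trace.

Let $\Theta(\pi)$ be the set of $\theta$ such that $\Pi(\theta)_\infty\cong\pi$ and $\Pi(\theta)_f$ has a non-zero vector fixed by the principal congruence subgroup of level $\fp\fq$. Let $\Theta_0(\pi)$ be its Galois invariant part. The complement of $\Theta_0(\pi)$ is finite, by the finiteness of multiplicities at that level, and
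\begin{equation}\label{I}
I(\pi)=\frac1n\sum_{\theta\in\Theta(\pi)\smallsetminus\Theta_0(\pi)}\tau(\theta).
\end{equation}
Let $\chi\circ N_{E/F}\in\Theta_0(\pi)$. The central character at infinity is $\chi_\infty^n=1$, so $\chi_\infty=1$ and $\pi=\pi_0$. The condition on the level says that $\chi$ is a character of $\mathcal C$. Then $\chi\circ\det$ is trivial on $K$, and $\tau(\chi\circ N_{E/F})=\tau(1)$. There are $|\mathcal C|/n$ such characters $\chi\circ N_{E/F}$. Hence
\begin{equation}\label{missing}
\sum_{\theta\in\Theta_0(\pi)}\tau(\theta)=
\begin{cases}|\mathcal C|\,\tau(1)/n&\text{if }\pi=\pi_0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

For $\theta\in\Theta(\pi)$ and $g\in GL(n,\kappa)$, let $\phi_\theta(g)$ be the trace of $M_\fp\,g$ on the vectors of $\Pi(\theta)_\fp$ fixed by the principal congruence subgroup of level $\fp$. Let $\phi'_\theta$ be the character of $GL(n,\kappa')$ on the corresponding subspace of $\Pi(\theta)_\fq$. Averaging over $K$ gives
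\begin{equation}\label{tau}
\tau(\theta)=\frac1e\sum_{j\bmod e}\phi_\theta(u^j)\,\phi'_\theta(t^j).
\end{equation}
From $hM_\fp h^{-1}=\eta(\det h)M_\fp$ we get
\begin{equation}\label{twist}
\phi_\theta(h^{-1}gh)=\eta(\det h)\,\phi_\theta(g)\qquad(g,h\in GL(n,\kappa)).
\end{equation}
In particular $\phi_\theta(1)=0$, so the terms of \eqref{tau} with $p\mid j$ vanish. As $\fq$ splits in $E$, $\phi'_\theta$ is the character of a principal series of $GL(n,\kappa')$:
\begin{equation}\label{flags}
\phi'_\theta(t^j)=\sum_{\mathcal F}\theta_\fq(\beta_{\mathcal F}).
\end{equation}
The sum is over the complete flags $\mathcal F$ in $\kappa'^{\,n}$ fixed by $t^j$. The element $\beta_{\mathcal F}\in(\kappa'^\times)^n$ lists the eigenvalues of $t^j$ on the successive quotients, and $\theta_\fq$ is the character of $(\OO_E/\fq\OO_E)^\times$ defined by $\theta$.

\subsection{Three lemmas}

\begin{lemma}\label{cancel}
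For every $\pi\in\widehat G$ we have $\sum_{\theta\in\Theta(\pi)}\tau(\theta)=0$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the character group of the ray class group of $E$ modulo $\fq\OO_E$, with no condition at infinity. Let $\xi\in\Xi$. It is unramified at the prime above $\fp$, where $E/F$ is totally ramified, so locally it is an unramified character of $F_\fp^\times$ composed with the norm. Thus $\Pi(\theta\xi)_\fp$ is an unramified twist of $\Pi(\theta)_\fp$. Also $\xi$ is trivial at infinity, tame above $\fq$, and unramified elsewhere. It follows that $\Xi$ acts freely on $\Theta(\pi)$ by multiplication, and that $\phi_{\theta\xi}=\phi_\theta$.

Let $p\nmid j$. One entry of each $\beta_{\mathcal F}$ in \eqref{flags} is $a^j$, which is not a $p$-th power. By \eqref{units}, $\beta_{\mathcal F}$ is not the image of a unit of $E$, so it is non-trivial in the ray class group. Hence $\sum_{\xi\in\Xi}\phi'_{\theta\xi}(t^j)=0$. By \eqref{tau}, the sum of $\tau$ over every $\Xi$-orbit is zero.
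\end{proof}

\begin{lemma}\label{nonzero}
We have $\tau(1)\ne0$. If $n=2$, then $|\tau(1)|=12$.
\end{lemma}

\begin{proof}
The space defining $\phi=\phi_1$ is the representation of $GL(n,\kappa)$ induced from $(1,\eta,\dots,\eta^{n-1})$. These characters are distinct, so it is irreducible. By Burnside's theorem, $\phi(g)\ne0$ for some $g$. By \eqref{twist}, $\eta\circ\det$ is trivial on the centralizer of $g$.

Let $\kappa[z]/(f^s)$, with $f$ irreducible, be a direct summand of $\kappa^n$ as a module for $g$. Its units give elements of the centralizer whose determinants are all the $s$-th powers in $\kappa^\times$. So $n\mid s$, which forces $g$ to be a scalar multiple of a conjugate of $u$. Therefore $\phi(u)\ne0$.

For $p\nmid j$, the matrix $\diag(j^{n-1},\dots,j,1)$ conjugates $u$ to $u^j$. By \eqref{powers} and \eqref{twist}, $\phi(u^j)=\phi(u)$. Moreover $\phi'_1(t^j)$ is the number of flags fixed by $t^j$, which is positive. By \eqref{tau}, $\tau(1)$ is a positive multiple of $\phi(u)$.

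Let $n=2$. Then $t^j$ fixes two flags when $7\nmid j$, so $\tau(1)=\frac{12}7\phi(u)$. The operator $M_\fp$ is an involution intertwining two irreducible unitary representations, so it is unitary. Schur orthogonality gives $\sum_g|\phi(g)|^2=|GL(2,\kappa)|$. The scalar multiples of conjugates of $u$ make up a proportion $1/49$ of the group. Hence $|\phi(u)|=7$.
\end{proof}

\begin{lemma}\label{cont}
The continuous parts of the representations $L^2(X_c)$, $c\in\mathcal C$, are isomorphic.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the continuous part of $L^2(X)$. It is graded by $\mathcal C$. Choose a finite place $v\ne\fp,\fq$ whose uniformizer $\varpi$ has $\eta(\varpi)\ne1$. Let $T_1,\dots,T_{n-1}$ be the standard Hecke operators at $v$. They are commuting bounded normal operators, and they commute with $G$ and $K^+$. The operator $T_j$ shifts the grading by $\varpi^{-j}$. On a spherical vector it acts by a positive multiple of the $j$-th elementary symmetric function of the Satake parameters.

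By Langlands' spectral decomposition \cite{La}, $\mathcal H$ embeds in a countable sum of direct integrals, with respect to Lebesgue measure, of representations induced from $\sigma_1|\det|^{is_1}\otimes\dots\otimes\sigma_l|\det|^{is_l}$. Here $l\ge2$, the $\sigma_i$ are discrete automorphic representations, and the real parameters $s_i$ are subject to one linear relation that fixes the central character. If all the $T_j$ vanish on such a representation, its Satake parameters at $v$ have equal $n$-th powers. This confines $s_1-s_2$ to a countable set. So the $T_j$ have no common kernel in $\mathcal H$.

Let $\mathcal H_j$ be the orthogonal complement of $\bigcap_{i\le j}\ker T_i$ in $\bigcap_{i<j}\ker T_i$, with kernels taken in $\mathcal H$. Then $\mathcal H=\bigoplus\mathcal H_j$. Each $\mathcal H_j$ is graded and stable under $G$, $K^+$, $T_j$ and $T_j^*$. On it $T_j$ is injective and normal, so its polar part is a unitary $G$-map that shifts the grading by $\varpi^{-j}$. Since $n$ is prime, $\varpi^j$ and $\det K^+$ generate $\mathcal C$. All the graded pieces of $\mathcal H_j$ are therefore isomorphic.
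\end{proof}

\subsection{Proof of Theorem \ref{nonuniform}}
By \eqref{I}, \eqref{missing} and Lemmas \ref{cancel} and \ref{nonzero},
\[ I(\pi)=0\quad\text{for }\pi\ne\pi_0,\qquad I(\pi_0)=-\frac{|\mathcal C|\,\tau(1)}{n^2}\neq0. \]
This holds for every non-trivial character $\eta$ of $\kappa^\times/\kappa^{\times n}$, and $m(\pi,\Gamma_{[x]})$ depends only on the class of $x$ in this group. Hence $x\mapsto m(\pi,\Gamma_{[x]})$ is constant for $\pi\neq\pi_0$, and is not constant for $\pi=\pi_0$. Choose $\Gamma_1,\Gamma_2$ among the $\Gamma_{[x]}$ with
\[ d=m(\pi_0,\Gamma_1)-m(\pi_0,\Gamma_2)>0. \]
Together with Lemma \ref{cont}, this gives the required isomorphism. For $n=2$ we have $|I(\pi_0)|=d\,|\mathcal C|/2$, so $d=|\tau(1)|/2=6$. \qed

\medskip
It remains to justify the assertion on cusps in Remark \ref{conflict}. For $n=2$, the cusps of the principal congruence subgroup of level $\fp\fq$ correspond to pairs of non-zero vectors in $\kappa^2\times\kappa'^{\,2}$, modulo $\OO^\times$. Suppose $(d_xud_x^{-1},t)^j$ multiplies such a pair by a unit. The first component shows that the unit is $1$, and the second then gives $e\mid j$. So $\Gamma_1$ and $\Gamma_2$ both partition this finite set into orbits of size $e$. By Hall's marriage theorem the two partitions have a common set of representatives.

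\end{document}
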